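\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\ch}{{\rm ch}}

\begin{document}
\title[Complete families without monodromy]{On the monodromy of
complete families of minimal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
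\maketitle

Let $f:X\to B$ be a smooth projective family of complex manifolds, and
let $M$ be the differentiable manifold underlying a fibre. The
differentiable monodromy of $f$ is the homomorphism
$\pi_1(B)\to\pi_0\Diff(M)$ to the mapping class group. If it is
trivial, the Hodge structures of the fibres are constant and $B$ maps to
the Teichm\"uller space of $M$, the space of complex structures on $M$
up to isotopy (see \cite{Cat}).

By the Torelli theorem, a family of curves with finite monodromy is
isotrivial. This is the classical reason why smooth families of curves
over an elliptic curve or over $\C^*$ are isotrivial. That consequence
was extended to surfaces of general type by Migliorini \cite{Mig} and
Kov\'acs \cite{Kov}, to all minimal surfaces of non-negative Kodaira
dimension by Oguiso and Viehweg \cite{OV}, and to manifolds with
semi-ample canonical sheaf by Viehweg and Zuo \cite{VZ}. Does the reason
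extend as well? In other terms, can the variation of a family of minimal
manifolds be read off from its monodromy?

Period maps of simply connected minimal surfaces can have positive
dimensional fibres, as Todorov \cite{Tod} and Chakiris \cite{Cha}
showed. For complete families, however, the evidence is in favour of a
positive answer. The argument in \cite{OV}, \S4, for elliptic surfaces
over an elliptic base starts from nothing but the constancy of the Hodge
structures, and it does not need a Torelli theorem. L\"u, Sun and Zuo
\cite{LSZ} expect subvarieties of moduli spaces to have large
fundamental groups, and they prove this when the period map is
quasi-finite on a complete base. Moreover, the obvious complete families
with constant periods are not counterexamples. Blowing up a moving point
destroys the minimality and does not change the birational type. For the
surfaces $(C_b\times E)/G$, built from a Kodaira fibration \cite{Kod}
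and a group of translations of an elliptic curve $E$, the monodromy
reappears in the cohomology of an \'etale cover.

We show that the answer is negative in every dimension larger than two.

\begin{thm}\label{main}
For every $n\geq 3$ there exists a smooth projective morphism
$f:X\to B$ onto a complete curve with the following properties.
\begin{enumerate}
\item[a)] The fibres are simply connected $n$-folds with semi-ample
canonical sheaf and of Kodaira dimension one.
\item[b)] Each fibre is birational to only finitely many others.
\item[c)] The differentiable monodromy of $f$ is trivial. In particular
all the variations of Hodge structures $R^if_*\Z_X$ are constant.
\end{enumerate}
For $n=2$ no such morphism exists.
\end{thm}

So $f$ is differentiably a product over the complement of one point of
$B$, and the fibres have no \'etale covers which could reveal the
variation. Passing to $X^k\to B^k$, and multiplying with a fixed
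manifold if one wishes, one obtains examples with larger bases and of
larger Kodaira dimension.

\begin{corollary}\label{teich}
For every $k$ there are a simply connected minimal projective manifold
$M$ and a projective manifold of dimension $k$, which carries a smooth
projective family of minimal complex structures on $M$ and which maps
with finite fibres to the Teichm\"uller space of $M$.
\end{corollary}

This is in contrast to the Teichm\"uller spaces of curves, which are
bounded domains. The theorem does not contradict the expectation in
\cite{LSZ}, since $B$ has large genus. It shows that this expectation
can not be proved by means of the periods or of the mapping class groups
of the fibres and of their \'etale covers, not even over complete bases.
Our construction uses abelian fibrations in an essential way, and it
leaves the case of fibres of general type open.

The fibres of $f$ will be double covers of one fixed manifold $Y$,
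branched along one member of a pencil of abelian varieties. For $n=3$
the manifold $Y$ is a Calabi--Yau threefold. Thus we move a multiple
fibre, as Chakiris did for elliptic surfaces. To obtain a complete
family, the multiple fibre must be the only one, and it must be able to
pass through every singular fibre of the pencil without creating a
singularity. An example of Moishezon (see \cite{FM} and \cite{OV}, \S6)
shows that on an elliptic surface it can pass through some of them. In
section~1 we find abelian fibrations of dimension at least three, all of
whose singular fibres are of the right kind. In section~2 we twist them,
by the method of Ogg and Shafarevich, to make the class of a fibre
divisible by two. The family is constructed in section~3. Its monodromy
is computed in section~4, with the help of Sullivan's finiteness
theorems \cite{Sul}, and the proof of \ref{main} is completed in
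section~5.

\begin{notations}
We fix $d=n-1\geq 2$. We write $(z_0:z_1)$ for homogeneous coordinates
on $\P^1$ and $z=z_1/z_0$. We choose non-zero complex numbers
$\alpha_1,\ldots,\alpha_{2d-2}$ and $\beta_1,\beta_2$, such that the
quotients $\alpha_i/\beta_j$ are pairwise distinct, and we put
$$
S=\{s_1,\ldots,s_r\}=\{z\in\C;\ z^2=\alpha_i/\beta_j
\mbox{ for some }i,j\}.
$$
So $r=8(d-1)$. Sheaves and cohomology groups refer to the analytic
topology.

We will use the following fact (\cite{Nor}, Lemma 1.5). If a morphism
from a connected algebraic manifold onto $\P^1$ or $\C$ is projective,
with connected and reduced fibres, then the fundamental group of a
smooth fibre maps onto the one of the total space.
\end{notations}

\section{Families of abelian varieties with a free involution}

Write $a(x)=\prod_i(x-\alpha_i)$ and consider the hyperelliptic curves
$$
\Gamma_z:\ \ y^2=x\cdot a(x)\cdot(x-\beta_1z^2)(x-\beta_2z^2)
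$$
of genus $d$. They are non-singular for $z\notin S\cup\{0,\infty\}$.

\begin{lemma}\label{curves}
The $\Gamma_z$ extend to a family of stable curves over $\P^1$.
\begin{enumerate}
\item[a)] The fibres over $0$ and $\infty$ are of compact type. For
$s\in S$ the fibre is irreducible with one node, and the local monodromy
is the square of the Dehn twist along the vanishing cycle.
\item[b)] The direct image $\sE$ of the relative dualizing sheaf is
$\sO_{\P^1}(1)^{\oplus 2}\oplus\sO_{\P^1}(2)^{\oplus(d-2)}$.
\item[c)] The group of coinvariants of the monodromy on
$H_1(\Gamma_z,\Z)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
At $s\in S$ exactly two branch points $\alpha_i$ and $\beta_jz^2$ come
together, and their difference has a simple zero. So the family has the
local equation $\xi\eta=(z-s)^2$ at the node. This gives the second half
of a). It also shows that the forms $\omega_k=x^kdx/y$, for
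$0\leq k\leq d-1$, are a basis of $\sE$ over $\C^*$.

Over $z=0$ we blow up the ideal $(x,z^2)$ in the $(x,z)$-plane and
normalize the double cover. Put $u=x/z^2$ and
$b(u)=(u-\beta_1)(u-\beta_2)$. The special fibre consists of the curves
$$
(y/x)^2=x\cdot a(x)\mbox{ \ \ \ and \ \ \ }(y/z^3)^2=a(0)\cdot u\cdot b(u)
$$
of genus $d-1$ and $1$. They meet in one point, where $\xi=\sqrt{x}$ and
$\eta=1/\sqrt{u}$ are coordinates and $\xi\eta=z$. The form $z\omega_0$
vanishes on the first component and restricts to a basis of the regular
forms on the second one. For $\omega_1,\ldots,\omega_{d-1}$ it is the
other way around. So $z\omega_0,\omega_1,\ldots,\omega_{d-1}$ is a basis
of $\sE$ near $0$.

Over $z=\infty$ the same procedure gives the normalizations of
$$
(y/z^2)^2=\beta_1\beta_2\cdot x\cdot a(x)\mbox{ \ \ \ and \ \ \ }
(y/z^{2d+1})^2=u^{2d-1}\cdot b(u),
$$
again meeting in one point, and the basis
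$z^2\omega_0,\ldots,z^2\omega_{d-2},z\omega_{d-1}$. Comparing the two
bases one obtains b).

By the theorem of the fixed part (\cite{Del}, \S4.1), the invariants in
$H^1(\Gamma_z,\Q)$ form a constant Hodge structure of weight one, which
splits off by means of the polarization. If it were non-zero, $\sE$
would have a trivial direct factor. Hence c) follows from b).
\end{proof}

By \ref{curves}, a), the Jacobians of the $\Gamma_z$ form a principally
polarized abelian scheme over $\P^1-S$. The difference $P$ of the two
Weierstrass points $(\beta_1z^2,0)$ and $(\beta_2z^2,0)$ extends to a
section, which has order two in every fibre.

We compactify this abelian scheme by the usual toric construction
(\cite{Mum}, \cite{Nak}). Let $s\in S$. Choose a symplectic basis whose
first element is the vanishing cycle. For a suitable coordinate $t$ on a
small disk $\Delta$ around $s$, the period matrix $\tau$ satisfies
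$\exp(2\pi i\tau_{11})=t^2$, and all its other entries are holomorphic
on $\Delta$. So the Jacobian is $(\C^*)^d/\Pi$, where $\Pi$ is freely
generated by the rows $p_1,\ldots,p_d$ of the matrix
$(\exp(2\pi i\tau_{kl}))$.

Let $v_1,\ldots,v_d$ be the coordinates of $(\C^*)^d$. Let $T\to\Delta$
be the surface covered by the charts
$$
(x_k,y_k)=(t^{-k}v_1,\ t^{k+1}v_1^{-1}),\ \ \ \ x_ky_k=t,\ \ \ \ k\in\Z.
$$
Its special fibre is an infinite chain of rational curves. Let $\sG$ be
the group of tuples $(t^k\varphi_1,\varphi_2,\ldots,\varphi_d)$, with
$k\in\Z$ and with invertible holomorphic functions $\varphi_l$ on
$\Delta$. It acts on $T\times(\C^*)^{d-1}$ by multiplication, and the
given element moves the chain by $k$ steps. We call $k$ its shift. The
shift of $p_1$ is two, and the one of $p_2,\ldots,p_d$ is zero.

The group $\Pi\subset\sG$ acts freely and properly discontinuously, and
the quotient is proper over $\Delta$. Gluing in these quotients we
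obtain a compact complex manifold $\tilde J\to\P^1$. Its fibre over $s$
has two non-singular components. Each of them is a $\P^1$-bundle over
the abelian variety
$$
Z_s=(\C^*)^{d-1}/\langle p_2,\ldots,p_d\rangle,
$$
with two disjoint sections whose normal bundles are flat. The two
components meet transversally along these sections.

\begin{lemma}\label{involution}
The translation by $P$ extends to an involution of $\tilde J$ without
fixed points. It interchanges the two components of each singular fibre.
\end{lemma}

\begin{proof}
Near $s$ write $P=\frac12(m\tau+m')$ with $m,m'\in\Z^d$. Then $P$ is
represented by an element of $\sG$ with shift $m_1$. Modulo two, $m_1$
is the intersection number of the vanishing cycle with the class in
$H_1(\Gamma_z,\Z/2)$ which corresponds to $P$. These two classes are
given by the pairs of branch points $\{\alpha_i,\beta_jz^2\}$ and
$\{\beta_1z^2,\beta_2z^2\}$. The pairs have exactly one point in common,
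hence $m_1$ is odd. So $P$ interchanges the two components, as well as
the two copies of $Z_s$ in which they meet, and it has no fixed point
over $s$.
\end{proof}

Let $\gamma:J\to\P^1$ be the quotient of $\tilde J$ by this involution,
and let $\sL$ be the invertible sheaf of order two on $J$ which defines
$\tilde J\to J$. All fibres of $\gamma$ are reduced and irreducible.

\begin{lemma}\label{ample}
One has $\omega_J=\gamma^*\sO_{\P^1}(2d-4)$, and $J$ carries a divisor
$H$ which is ample on all fibres of $\gamma$.
\end{lemma}

\begin{proof}
Near $s\in S$ the normalized differentials $dv_l/v_l$ are a basis of
$\sE$, and
$$
dt\wedge\frac{dv_1}{v_1}\wedge\ldots\wedge\frac{dv_d}{v_d}=
-\,dx_k\wedge dy_k\wedge\frac{dv_2}{v_2}\wedge\ldots\wedge\frac{dv_d}{v_d}
$$
has neither zeros nor poles. So
$\omega_J=\gamma^*(\omega_{\P^1}\otimes\det\sE)$, and the first claim
follows from \ref{curves}, b).

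The Weierstrass point $x=\infty$ determines a symmetric theta divisor in
the abelian scheme. Near $s$ it is the zero set of a theta series with
half-integral characteristic. Up to a common factor, the terms of this
series have the form $t^{m^2+\epsilon m}v_1^m\theta_m(t,v_2,\ldots,v_d)$,
with $m\in\Z$, with a fixed $\epsilon\in\{0,1\}$ and with $\theta_m$
holomorphic. The exponents of $x_k$ and $y_k$ in these terms are bounded
below, so the series is meromorphic on each chart. Hence the closure of
the theta divisor is a divisor on $\tilde J$. Let $H$ be its image in
$J$. It contains no fibre, and it is ample on the smooth ones.

Let $\varpi:R\to Z_s$ be the $\P^1$-bundle which normalizes
$\gamma^{-1}(s)$, and let $Z$ be one of its two distinguished sections.
Since $Z|_Z$ is numerically trivial, $Z$ is numerically effective. The
pullback of $H$ to $R$ is effective, and it is numerically equivalent to
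$cZ+\varpi^*A$, for an integer $c$ and a divisor $A$ on $Z_s$. Removing
its components along $Z$ and restricting to $Z$, one sees that $A$ is
numerically equivalent to an effective divisor or to zero. So $A$ is
numerically effective. Finally $d\cdot c\cdot A^{d-1}$ is the degree of
$H^d$ on a fibre, hence positive. Therefore $c>0$ and $A$ is ample, and
so is $cZ+\varpi^*A$.
\end{proof}

\begin{remark}
There is no analogue of \ref{involution} for $d=1$. On an elliptic
surface with a section and with singular fibres, a translation of finite
order acts trivially on the cohomology of the structure sheaf. Since
$\chi(\sO)>0$, it has fixed points.
\end{remark}

\section{A pencil whose class is divisible by two}

The only properties of the preceding construction needed later are
collected in the following statement.

\begin{proposition}\label{pencil}
There exist a simply connected projective manifold $Y$ of dimension $n$,
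a morphism $g:Y\to\P^1$ with connected fibres $F_z$, and an invertible
sheaf $\sM$ on $Y$, such that:
\begin{enumerate}
\item[i)] $\omega_Y=g^*\sO_{\P^1}(2d-4)$ and $\sM^2=g^*\sO_{\P^1}(1)$.
\item[ii)] $g$ is smooth over $\P^1-S$, with abelian varieties as
fibres. For $s\in S$ the local monodromy on $H^1(F_z,\Q)$ has infinite
order, and at each singular point of $F_s$ one has $z-s=xy$, where $x$
and $y$ are part of a system of local coordinates.
\item[iii)] For $s\in S$, the \'etale double cover $\tilde F_s\to F_s$
defined by $\sM|_{F_s}$ is the union of two non-singular varieties
$\tilde F_s^+$ and $\tilde F_s^-$ of pure dimension $d$. They have no
common component, and the covering involution interchanges them.
\end{enumerate}
\end{proposition}

The torsion points of the fibres of $\tilde J$ and of $J$ form local
systems on $\P^1-S$. Let $\tilde\sN$ and $\sN$ be their direct images on
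$\P^1$.

\begin{lemma}\label{class}
The map $H^1(\P^1,\tilde\sN)\to H^1(\P^1,\sN)$ is not surjective.
\end{lemma}

\begin{proof}
We claim that
$$
0\longrightarrow\Z/2\longrightarrow\tilde\sN\longrightarrow\sN
\longrightarrow 0
$$
is exact. Only the surjectivity at $s\in S$ has to be verified. The
local monodromy multiplies a representative in $(\C^*)^d$ of a torsion
point with $(\zeta,1,\ldots,1)$, for some root of unity $\zeta$. The
subgroup of $\sG$ generated by $\Pi$ and $P$ is torsion free, because
its elements outside of $\Pi$ have odd shift. Hence, if the point is
invariant in $J$, then $\zeta=1$ and the point is invariant in
$\tilde J$.

The sheaf $\tilde\sN$ differs only over $S$ from the extension by zero
of its restriction to $\P^1-S$. By Poincar\'e duality
$H^2(\P^1,\tilde\sN)$ is therefore the group of coinvariants of
$H_1(\Gamma_z,\Z)\otimes\Q/\Z$, and this group is zero by \ref{curves},
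c). So $H^1(\P^1,\sN)$ maps onto $H^2(\P^1,\Z/2)=\Z/2$.
\end{proof}

\noindent{\it Proof of \ref{pencil}.}
Choose a class in $H^1(\P^1,\sN)$ which does not lift to $\tilde\sN$.
Represent it by a cocycle $(\xi_{ij})$, for a finite covering of $\P^1$
by round disks $U_i$ whose pairwise intersections do not meet $S$.
Regluing the $\gamma^{-1}(U_i)$ by the translations $\xi_{ij}$, one
obtains a compact manifold $\gamma':J'\to\P^1$. Translations preserve
invariant forms, so $\omega_{J'}={\gamma'}^*\sO_{\P^1}(2d-4)$.

Let $N>0$ annihilate all $\xi_{ij}$. On a smooth fibre the isomorphism
class of $\sO_J(N\cdot H)$ is invariant under translation by
$N$-torsion points, and the one of $\sL$ is invariant under all
translations. So both sheaves define global sections of
$R^1\gamma'_*\sO_{J'}^*$. Since $H^2(\P^1,\sO_{\P^1}^*)=0$, the Leray
spectral sequence shows that these sections come from invertible sheaves
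on $J'$. The first one is relatively ample, by \ref{ample}, and hence
$J'$ is projective. The second one, say $\sM'$, satisfies
${\sM'}^2={\gamma'}^*\sO_{\P^1}(k)$ for some $k$. Twisting $\sM'$ with a
sheaf from $\P^1$, we may assume that $k$ is $0$ or $1$.

If $k=0$, then $\sM'$ defines an \'etale double cover of $J'$, which is
isomorphic to $\tilde J\to J$ over each $U_i$. Its transition maps lift
the translations $\xi_{ij}$. So they are translations by sections of
$\tilde\sN$, and they form a cocycle lifting $(\xi_{ij})$. This
contradicts our choice, and therefore $k=1$.

The fundamental group of $J'$ is a quotient of the one of a smooth
fibre. In particular it is abelian, and hence it is a quotient of the
group of coinvariants of the monodromy. The fibres are isogenous to the
Jacobians of the $\Gamma_z$, so this group is finite by \ref{curves},
c). Let $Y$ be the universal cover of $J'$ and let $\sM$ be the pullback
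of $\sM'$. The fibres of $g:Y\to\P^1$ are connected, since the
fundamental group of a smooth fibre of $\gamma'$ maps onto $\pi_1(J')$.
The properties i), ii) and iii) hold for $J'$, the last one by
\ref{involution}, and they are preserved under \'etale covers.
\qed

\section{Moving the multiple fibre}

Let $\sigma=\sigma_1/\sigma_0$ be the coordinate on a second copy of
$\P^1$. Embed this copy in $\P^{r-1}$ by the linear forms
$s_i\sigma_0-\sigma_1$, and let $C\subset\P^{r-1}$ be its inverse image
under the map which squares all coordinates. The line meets the
coordinate hyperplanes transversally and in distinct points, so $C$ is a
non-singular connected curve. The covering $\pi:C\to\P^1$ satisfies
$\pi^*\sO_{\P^1}(1)=\sO_C(2)$, and the coordinates
$u_i\in H^0(C,\sO_C(1))$ have simple zeros and satisfy
$$
u_i^2=s_i\sigma_0-\sigma_1.
$$

Let $X'\to Y\times C$ be the double cover given by
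$$
w^2=z_1\sigma_0-z_0\sigma_1
$$
in the total space of $\sM\boxtimes\sO_C(1)$. Its fibre over $c\in C$ is
the double cover of $Y$, branched along $F_{\pi(c)}$. Over
$F_{s_i}\times C$ the equation reads $w^2=z_0u_i^2$, and
$\tilde F_{s_i}$ is given by $v^2=z_0$ in the total space of
$\sM|_{F_{s_i}}$. So $w=v\cdot u_i$ defines a finite morphism
$\tilde F_{s_i}\times C\to X'$. Let $D$ be the reduced Weil divisor
which is the union of the images of the $\tilde F_{s_i}^+\times C$, and
let $X_C\to X'$ be the blowing up of the ideal sheaf of $D$.

\begin{proposition}\label{smooth}
The projective morphism $f_C:X_C\to C$ is smooth. The map $X_C\to X'$ is
an isomorphism in codimension one and over $C-\pi^{-1}(S)$.
\end{proposition}

\begin{proof}
At a point with $w\neq0$ the map $X'\to Y\times C$ is \'etale, and at a
point with $w=0$ and $dg\neq0$ the fibre of $X'\to C$ is a double cover
with non-singular branch locus. In both cases $X'\to C$ is smooth, $D$
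is a Cartier divisor, and the blowing up has no effect.

It remains to consider the points lying over $(p,c)$, where $\pi(c)=s_i$
and where $p$ is a singular point of $F_{s_i}$. Trivialize $\sM$ and
$\sO_C(1)$ locally by square roots of $z_0$ and $\sigma_0$. Then $u=u_i$
is a local coordinate on $C$, and the equation of $X'$ becomes
$w^2=(z-s_i)+(s_i-\sigma)=xy+u^2$, or
$$
(w-u)(w+u)=xy.
$$
We suppress the remaining coordinates, which do not occur in the
equation.

Near $p$ the cover $\tilde F_{s_i}$ has the two sheets $v=\pm1$, and
each of them has the two branches $x=0$ and $y=0$. The varieties
$\tilde F_{s_i}^\pm$ are non-singular, so each contains exactly one
branch of the sheet $v=1$. Say that $\tilde F_{s_i}^+$ contains $x=0$
and that $\tilde F_{s_i}^-$ contains $y=0$. Applying the involution, one
finds that $\tilde F_{s_i}^+$ contains the branch $y=0$ of the sheet
$v=-1$. So the ideal of $D$ is
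$$
(x,w-u)\cap(y,w+u)=\bigl(x(w+u),\ xy,\ y(w-u)\bigr).
$$
The multiplication with $x/(w+u)=(w-u)/y$ identifies this ideal with
$(x,w-u)^2$. Hence $X_C$ is locally the blowing up of $(x,w-u)$, one of
Atiyah's small resolutions \cite{Ati}. It is covered by the two charts
\begin{align*}
&w-u=\lambda x,&&y=\lambda(w+u),&&\mbox{with coordinates }x,\lambda,u,\\
&w+u=\mu y,&&x=\mu(w-u),&&\mbox{with coordinates }y,\mu,u.
\end{align*}
In both of them $u$ is one of the coordinates, so $f_C$ is smooth.
\end{proof}

Let $X_c$ denote the fibre of $f_C$ over $c$, and let $g_c:X_c\to\P^1$
be the morphism induced by $g$.

\begin{lemma}\label{fibres}\
\begin{enumerate}
\item[a)] $g_c$ has connected fibres and
$\omega_{X_c}^2=g_c^*\sO_{\P^1}(4d-7)$. In particular $\omega_{X_c}$ is
semi-ample, $\kappa(X_c)=1$, and $g_c$ is the Iitaka map.
\item[b)] $X_c$ is simply connected.
\item[c)] $X_c$ is birational to $X_{c'}$ for only finitely many $c'$.
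\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $\omega_{X_c}^2$ follows from \ref{pencil}, i), and from
the Hurwitz formula, since $X_C\to X'$ is small. The curve in the Stein
factorization of $g_c$ is connected. It is \'etale over $\P^1$ outside
of $\pi(c)$, because all other fibres of $g_c$ are reduced. So it is
$\P^1$, and a) holds true.

All fibres of $f_C$ are diffeomorphic, and only finitely many of them
lie over $S$. Hence in b) and c) we may assume that $\sigma=\pi(c)$ and
$\sigma'=\pi(c')$ are not in $S$.

The group $\pi_1(Y-F_\sigma)$ is a quotient of the fundamental group of
a smooth fibre, hence abelian. Since $Y$ is simply connected, it is
generated by a small loop around $F_\sigma$. The fundamental group of
the double cover $X_c-g_c^{-1}(\sigma)$ is generated by the square of
this loop, and the latter bounds a disk in $X_c$. This proves b).

A birational map from $X_c$ to $X_{c'}$ induces an automorphism $\psi$
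of $\P^1$, by a). It gives an isomorphism of the generic fibres of $g_c$
and $g_{c'}$, since they are torsors under abelian varieties. The set
$S$ consists of the points where the local monodromy on the first
cohomology of these fibres is infinite. So $\psi$ lies in the stabilizer
of $S$, a finite group. Moreover $g_c^{-1}(\sigma)$ is a double fibre
and all others are reduced. Thus $\sigma$ is the only point of $\P^1$ at
which the generic fibre has no point over the completed local field. It
follows that $\sigma'=\psi(\sigma)$.
\end{proof}

\section{Finiteness of the differentiable monodromy}

The main result of this section is

\begin{proposition}\label{finite}
The differentiable monodromy of $f_C$ has finite image.
\end{proposition}

The covering $X_c\to Y$ is not a rational homology equivalence, since
the singular fibres of $g$ acquire new components. We first correct
this, by a modification of $Y$ which does not depend on $c$.

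Choose disjoint closed round disks $\Delta_i\subset\C$ with centers
$s_i$ and write
$$
C^0=\pi^{-1}\Bigl(\P^1-\bigcup_i\Delta_i\Bigr)\mbox{ \ \ \ and \ \ \ }
X^0=f_C^{-1}(C^0).
$$
The curve $C^0$ is the complement of finitely many disks in $C$, so
$\pi_1(C^0)$ maps onto $\pi_1(C)$.

\begin{lemma}\label{model}
The projection $q:X^0\to Y$ factors through a continuous map
$\rho:X^0\to K$ to a finite cell complex, such that
$H^*(K,\Q)\to H^*(X_c,\Q)$ is an isomorphism for all $c\in C^0$.
\end{lemma}

\begin{proof}
Put $N_i=g^{-1}(\Delta_i)$, and let $Y_0$ be the complement in $Y$ of
the interiors of the $N_i$. Let $\tilde N_i\to N_i$ be the \'etale
double cover $v^2=z_0$ in the total space of $\sM|_{N_i}$. We define $K$
by attaching the $\tilde N_i$ to $Y_0$ along the maps
$\partial\tilde N_i\to\partial N_i\subset Y_0$.

On $\Delta_i\times C^0$ the function
$$
h_i=\frac{z-\sigma}{s_i-\sigma}=1+\frac{z-s_i}{s_i-\sigma}
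$$
satisfies $|h_i-1|<1$, hence it has a continuous square root. Over
$N_i\times C^0$ the equation of $X^0$ is $w^2=z_0h_iu_i^2$. So
$v=w/(u_i\sqrt{h_i})$ identifies $q^{-1}(N_i)$ with
$\tilde N_i\times C^0$. We let $\rho$ be the projection to $\tilde N_i$
on $q^{-1}(N_i)$, and $\rho=q$ on $q^{-1}(Y_0)$.

Fix $c\in C^0$ and write $X_{c,0}=X_c\cap q^{-1}(Y_0)$. The map of pairs
$(X_c,X_{c,0})\to(K,Y_0)$ is a homeomorphism on the complements of the
subspaces, so it is an isomorphism on relative cohomology. The map
$X_{c,0}\to Y_0$ is compatible with the proper projections of both
spaces to $\P^1$. Over $z=\pi(c)$ it is a homeomorphism. Over any other
point it is a connected \'etale double cover of an abelian variety, by
\ref{fibres}, a). In both cases it is an isomorphism on the rational
cohomology of the fibres. By proper base change and by the Leray
spectral sequence, $H^*(Y_0,\Q)\to H^*(X_{c,0},\Q)$ is an isomorphism.
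The five lemma ends the proof.
\end{proof}

\begin{lemma}\label{pontr}
The rational Pontryagin classes of the relative tangent bundle
$T_{X^0/C^0}$ are the pullbacks under $q$ of those of $Y$.
\end{lemma}

\begin{proof}
For the ramification divisor $R$ of $X^0\to Y\times C^0$ one has an
exact sequence
$$
0\longrightarrow q^*\Omega^1_Y\longrightarrow\Omega^1_{X^0/C^0}
\longrightarrow\sO_R(-R)\longrightarrow0.
$$
The class $2R$ comes from $\P^1\times C^0$, and
$H^4(\P^1\times C^0,\Q)=0$. Hence $R^2=0$ in rational cohomology, and
$$
\ch(\Omega^1_{X^0/C^0})-q^*\ch(\Omega^1_Y)=e^{-R}-e^{-2R}=R.
$$
The Pontryagin classes of a complex bundle are polynomials in the
components $\ch_2,\ch_4,\ldots$, and these are not affected.
\end{proof}

Let us recall Sullivan's results. Let $M$ be a closed simply connected
manifold of dimension at least six, let $p(M)$ be its total rational
Pontryagin class, and let $\ell:M\to M_\Q$ be its rationalization. For a
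class $\alpha\in H^*(M\times S^1,\Q)$ we write $\delta(\alpha)$ for the
K\"unneth component in $H^*(M,\Q)\otimes H^1(S^1,\Q)$. Let $I$ be the
vector space spanned by the $\delta(\Phi^*p(M))$, where $\Phi$ runs
through the maps $M\times S^1\to M$ which are the identity on
$M\times\{1\}$.

For a diffeomorphism $\varphi$ of $M$ let $M_\varphi\to S^1$ be the
mapping torus. A homotopy between $\varphi$ and the identity gives a
homotopy equivalence $e:M\times S^1\to M_\varphi$, which is the identity
on the fibre over $1$. The class of $\delta(e^*p(M_\varphi))$ modulo $I$
is called the distortion of $\varphi$.

\begin{thm}[\cite{Sul}, \S10 and \S13; see also \cite{Hai}]
\label{sullivan}\
\begin{enumerate}
\item[a)] There are only finitely many homotopy classes of self homotopy
equivalences $\varphi$ of $M$ for which $\ell\circ\varphi$ is homotopic
to $\ell$.
\item[b)] There are only finitely many isotopy classes of
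diffeomorphisms of $M$ which are homotopic to the identity and whose
distortion is zero.
\end{enumerate}
\end{thm}

\noindent{\it Proof of \ref{finite}.}
Fix $c\in C^0$ and let $M=X_c$. It is simply connected, by \ref{fibres},
and of real dimension $2n\geq6$. By \ref{model}, the relative cohomology
of $\rho|_M:M\to K$ vanishes for coefficients in any $\Q$-vector space,
in particular in the homotopy groups of $M_\Q$. Obstruction theory
therefore gives a map $K\to M_\Q$, whose composite with $\rho|_M$ is
homotopic to $\ell$. It is an isomorphism on rational cohomology. Let
$\theta:X^0\to M_\Q$ be its composite with $\rho$. We may take
$\ell=\theta|_M$.

By \ref{pontr} and \ref{model}, the total Pontryagin class of
$T_{X^0/C^0}$ comes from $K$. So it is $\theta^*\bar p$ for some
$\bar p\in H^*(M_\Q,\Q)$, and necessarily $\ell^*\bar p=p(M)$.

Let $\varphi$ be the monodromy along a loop in $C^0$. The pullback of
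$X^0$ to this loop is $M_\varphi$. So $\theta$ induces a map
$\theta_\varphi:M_\varphi\to M_\Q$ with
$$
\theta_\varphi|_M=\ell\mbox{ \ \ \ and \ \ \ }
p(M_\varphi)=\theta_\varphi^*\bar p.
$$
The existence of $\theta_\varphi$ shows that $\ell\circ\varphi$ is
homotopic to $\ell$. By \ref{sullivan}, a), the classes which are
homotopic to the identity form a subgroup of finite index in the
monodromy group.

Let $\varphi$ belong to this subgroup, and let $e$ be as above. Then
$\theta_\varphi\circ e:M\times S^1\to M_\Q$ is a loop in the mapping
space $\Map(M,M_\Q)$, based at $\ell$. By \cite{HMR}, II.3.11,
$$
\pi_1(\Map(M,M_\Q),\ell)=\pi_1(\Map(M,M),{\rm id})\otimes\Q.
$$
So for some $k>0$ the $k$-fold of this loop is homotopic to
$\ell\circ\Phi$, for a map $\Phi:M\times S^1\to M$ which is the identity
on $M\times\{1\}$. One obtains
$$
k\cdot\delta(e^*p(M_\varphi))=
k\cdot\delta((\theta_\varphi\circ e)^*\bar p)=\delta(\Phi^*p(M))\in I.
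$$
Hence the distortion of $\varphi$ is zero, and \ref{sullivan}, b),
implies that the subgroup is finite.
\qed

\section{The proof of \ref{main} and families of elliptic surfaces}

Assume first that $n\geq3$. By \ref{finite} the kernel of the
differentiable monodromy of $f_C$ defines a finite \'etale cover
$B\to C$. Let $f:X\to B$ be the pullback of $f_C$. It is smooth and
projective by \ref{smooth}, it satisfies a) and b) by \ref{fibres}, and
its differentiable monodromy is trivial. The local systems $R^if_*\Z_X$
are then constant, and by the theorem of the fixed part so are the Hodge
structures.

For $n=2$ we repeat the argument given for an elliptic base in
\cite{OV}, \S4, which goes back to \cite{Mig}. Assume that $f:X\to B$ is
a family of surfaces with the properties a), b) and c), and let $F$ be a
fibre. After a base change we may assume that $g(B)\geq1$. By b) and by
\cite{OV}, Lemma 1.2, the sheaf $f_*\omega^\nu_{X/B}$ is ample for all
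sufficiently divisible $\nu$. Its pullback generates $\omega^\nu_{X/B}$,
so $K_{X/B}-\epsilon F$ is numerically effective for some $\epsilon>0$.
In particular $X$ is a minimal threefold.

By c) the sheaves $R^if_*\sO_X$ have degree zero. Since $K_F^2=0$,
Noether's formula gives
$$
\chi(\sO_X)=\chi(\sO_B)\cdot\chi(\sO_F)=(1-g(B))\cdot\frac{c_2(F)}{12}.
$$
On the other hand, by the Riemann--Roch theorem
$$
\chi(\sO_X)=-\frac{K_X.c_2(X)}{24}=
-\frac{K_{X/B}.c_2(X)}{24}+(1-g(B))\cdot\frac{c_2(F)}{12}.
$$
So $K_{X/B}.c_2(X)=0$. By Miyaoka's theorem \cite{Miy}, the second Chern
class of a minimal threefold has non-negative degree on numerically
effective divisors. Therefore
$$
0\leq(K_{X/B}-\epsilon F).c_2(X)=-\epsilon\cdot c_2(F).
$$
This is impossible, since a simply connected surface has positive Euler
number.
\qed\\

\noindent{\it Proof of \ref{teich}.}
The product $X^k\to B^k$ has simply connected minimal fibres and trivial
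differentiable monodromy, so it induces a map from $B^k$ to the
Teichm\"uller space. It remains to see that only finitely many fibres
are isomorphic to a given one. An isomorphism between two fibres induces
an automorphism of $(\P^1)^k$, the base of the Iitaka map, which
preserves the divisor of points with singular or multiple fibre. Up to a
permutation of the factors it is a product of automorphisms of $\P^1$.
Each of them preserves $S$, which is characterized by the local
monodromy, and maps the position of the multiple fibre to the position
of the multiple fibre. As in \ref{fibres}, c), this leaves finitely many
possibilities.
\qed

\end{document}
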